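# A short proof of the slope criterion for convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulmezaoud, Daniilidis and Lê proved that a continuous function $f$ on a Banach space is convex if it is bounded below and some power $s_f^m$, $m\ge 1$, of its metric slope is convex. We give a short elementary proof: apply Ekeland's principle along a geometric sequence of parameters and add up the resulting inequalities. The proof needs only that the sublevel sets of $s_f$ are convex, so it also gives a stronger theorem.

## 1. Introduction

Let $X\neq\{0\}$ be a real Banach space. The *De Giorgi slope* [4] of a function $f:X\to\mathbb R$ is

$$
s_f(x)=\limsup_{y\to x}\frac{\max\{f(x)-f(y),\,0\}}{\|x-y\|}\in[0,+\infty].
$$

If $f$ is Fréchet differentiable at $x$, then $s_f(x)=\|Df(x)\|$.

### Previous results

Boulmezaoud, Cieutat and Daniilidis [1, Corollary 3.17] showed that a $C^2$ function on a Hilbert space is convex if it is bounded below and $\|\nabla f\|^2$ is convex. The best previous result is the following extension.

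**Theorem A** (Boulmezaoud, Daniilidis and Lê [2, Theorem 2.12]). *Let $f:X\to\mathbb R$ be continuous and bounded below. If $s_f^m:X\to\mathbb R$ is convex for some $m\ge1$, then $f$ is convex.*

To our knowledge, the proof in [2] is the only one in the literature. It has five stages:

1. A Baire category theorem of Mehdi [8] shows that $s_f^m$ is locally Lipschitz.
2. An integral inequality bounds the decrease of $f$ along absolutely continuous curves.
3. Results on eikonal equations in metric spaces [7] supply local curves of almost steepest descent.
4. These curves are reparametrized and extended to $[0,\infty)$ by Zorn's lemma.
5. Hölder estimates control the defect in the convexity inequality along a pair of such curves.

### What is new

We prove Theorem A without descent curves, integrals, eikonal equations or any continuity property of the slope. The proof gives the following stronger statement.

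**Theorem 1.** *Let $f:X\to\mathbb R$ be continuous and bounded below. Suppose that $s_f$ is quasiconvex, that is,*

$$
C_r:=\{x\in X: s_f(x)\le r\}\quad\text{is convex for every } r>0.
$$

*Then $f$ is convex.*

Theorem A follows for every $m\ge1$, because $C_r=\{s_f^m\le r^m\}$ and sublevel sets of convex functions are convex. In Theorem 1 the slope may be discontinuous and may take the value $+\infty$. The hypothesis is strictly weaker than that of Theorem A even for smooth functions on $\mathbb R$ (see Section 4).

The proof uses two standard facts, a mean value inequality and Ekeland's principle. We prove both in Section 2, so the argument depends on no cited result.

From [2] we keep the plan of moving two points downhill while tracking the convexity defect, and of bounding the final defect by a slope times a distance. Discrete descent sequences have been used before to determine functions from their slopes [3, 6]. In particular, Ivanov and Zlateva [6, Section 3] iterate Ekeland's principle with decreasing parameters, and they also use the familiar device of scaling one of two compared functions by a factor close to $1$.

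The new step is to synchronize the two descents *by the level of the slope* instead of by time. Both points jump from $C_r$ to $C_{\theta r}$, where $\theta<1$ is close to $1$. At each of them, $f$ drops by at least $\theta r$ per unit of distance. Their convex combination stays in $C_r$, where $f$ can drop by at most $r$ per unit of distance. Comparing these two rates replaces the construction of curves.

## 2. Two standard facts

In Sections 2 and 3, $f$ satisfies the hypotheses of Theorem 1. After adding a constant, we assume that $f\ge0$.

**Lemma 2** (mean value inequality). *If $r>0$ and $u,v\in C_r$, then $f(u)-f(v)\le r\|u-v\|$.*

*Proof.* Assume $u\ne v$ and fix $\rho>r$. Consider the continuous function

$$
g(\tau)=f\big(u+\tau(v-u)\big)+\rho\,\tau\,\|u-v\|,\qquad \tau\in[0,1].
$$

Since $C_r$ is convex, $s_f<\rho$ on the segment $[u,v]$. By the definition of the slope, for each $\tau<1$ we have $g(\tau+h)>g(\tau)$ for all small $h>0$. Hence $g$ attains its maximum at $1$. The inequality $g(0)\le g(1)$ reads $f(u)-f(v)\le\rho\|u-v\|$. Let $\rho\downarrow r$. ∎

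**Lemma 3** (Ekeland's principle [5]). *For every $x\in X$ and $r>0$ there is $x'\in C_r$ such that*

$$
r\|x-x'\|\le f(x)-f(x').
$$

*Proof.* We recall the usual argument. The set $S(u)=\{v: r\|u-v\|\le f(u)-f(v)\}$ is closed and contains $u$. By the triangle inequality, $v\in S(u)$ implies $S(v)\subset S(u)$. Put $u_0=x$ and choose $u_{k+1}\in S(u_k)$ with $f(u_{k+1})\le\inf_{S(u_k)}f+2^{-k}$. Every $v\in S(u_{k+1})$ then satisfies

$$
r\|u_{k+1}-v\|\le f(u_{k+1})-f(v)\le 2^{-k}.
$$

By completeness, the nested closed sets $S(u_k)$ have exactly one common point $x'$. Thus $x'\in S(x)$ and $S(x')=\{x'\}$. The latter says that $f(x')-f(v)<r\|x'-v\|$ for all $v\ne x'$, so $s_f(x')\le r$. ∎

In finite dimensions one can simply take for $x'$ a minimizer of $f+r\|\cdot-x\|$.

## 3. Proof of Theorem 1

Fix $x,y\in X$ and $t\in(0,1)$. We must show that

$$
f\big(tx+(1-t)y\big)\le tf(x)+(1-t)f(y). \tag{1}
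$$

Suppose first that $s_f(x)$ and $s_f(y)$ are finite, as they always are in Theorem A. Choose $r_0>0$ with $x,y\in C_{r_0}$. Fix $\theta\in(0,1)$ and put $r_n=\theta^nr_0$. Starting from $x_0=x$ and $y_0=y$, Lemma 3 gives points $x_n,y_n\in C_{r_n}$ such that, for all $n\ge 0$,

$$
\begin{aligned}
r_{n+1}\|x_n-x_{n+1}\|&\le f(x_n)-f(x_{n+1}),\\
r_{n+1}\|y_n-y_{n+1}\|&\le f(y_n)-f(y_{n+1}).
\end{aligned}\tag{2}
$$

Set

$$
z_n=tx_n+(1-t)y_n,\qquad a_n=tf(x_n)+(1-t)f(y_n),\qquad d_n=r_n\|x_n-y_n\|.
$$

**Step 1: $\theta f(z_0)-a_0\le d_n$ for every $n$.** Since the sets $C_r$ are convex, $z_n\in C_{r_n}$ and $z_{n+1}\in C_{r_{n+1}}\subset C_{r_n}$. Lemma 2, the triangle inequality and (2) give

$$
\theta\big(f(z_n)-f(z_{n+1})\big)\le r_{n+1}\|z_n-z_{n+1}\|\le a_n-a_{n+1}.
$$

So the sequence $\theta f(z_n)-a_n$ is nondecreasing.

The point $z_n$ lies within distance $\|x_n-y_n\|$ of both $x_n$ and $y_n$. Hence Lemma 2 also gives $f(z_n)\le f(x_n)+d_n$ and $f(z_n)\le f(y_n)+d_n$, and therefore $f(z_n)\le a_n+d_n$. Since $f\ge0$,

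$$
\theta f(z_0)-a_0\le\theta f(z_n)-a_n\le f(z_n)-a_n\le d_n.
$$

**Step 2: $d_n\to0$.** By the triangle inequality and (2),

$$
d_{n+1}\le\theta d_n+\big(f(x_n)-f(x_{n+1})\big)+\big(f(y_n)-f(y_{n+1})\big).
$$

Summing over $0\le n<N$ and using $f\ge0$, we obtain

$$
(1-\theta)\sum_{n=0}^{N}d_n\le d_0+f(x)+f(y)\qquad\text{for every }N.
$$

Thus $\sum d_n$ converges, and $d_n\to0$.

Steps 1 and 2 give $\theta f(z_0)\le a_0$. Neither $z_0$ nor $a_0$ depends on $\theta$, so letting $\theta\uparrow1$ yields (1). **This completes the proof of Theorem A.**

**Infinite slopes.** Now let $x,y$ be arbitrary. For each integer $k\ge1$, Lemma 3 with $r=k$ gives $x'_k\in C_k$ with $f(x'_k)\le f(x)$ and $\|x-x'_k\|\le f(x)/k$. Choose $y'_k$ in the same way. By the case just proved,

$$
f\big(tx'_k+(1-t)y'_k\big)\le tf(x'_k)+(1-t)f(y'_k)\le tf(x)+(1-t)f(y).
$$

Letting $k\to\infty$ gives (1). ∎

## 4. Remarks on the hypotheses

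Nothing in this section is needed for the proof above.

**Theorem 1 is strictly stronger than Theorem A.** The function $f(x)=\sqrt{1+x^2}$ on $\mathbb R$, considered in [2, Remark 2.13(iii)], has the quasiconvex slope $|x|/\sqrt{1+x^2}$. The norm of $X$ has slope $0$ at the origin and $1$ elsewhere, so its slope is quasiconvex and discontinuous. In both examples the slope is bounded and nonconstant, so no power $s_f^m$ is convex.

**On the real line the criterion is also necessary.** If $f:\mathbb R\to\mathbb R$ is convex, then $s_f=\max\{f'_-,\,-f'_+,\,0\}$. The one-sided derivatives $f'_\pm$ are monotone, so each $C_r$ is an intersection of two intervals. Thus a continuous function on $\mathbb R$ that is bounded below is convex if and only if its slope is quasiconvex. Necessity fails in the Euclidean plane: the convex function $\max\{|x_1|,|x_2|\}$ has slope $1/\sqrt2$ at $(1,\pm1)$ and slope $1$ at $(1,0)$.

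**Completeness is necessary.** Theorems A and 1 fail in every incomplete normed space $Y$. Take a point $p$ of the completion that is not in $Y$, and put

$$
f(x)=\min\{\|x-p\|,\ \|x+p\|\}.
$$

This function is nonnegative and $1$-Lipschitz. In the completion, it decreases at unit rate along the segment from any $x\in Y$ to a nearest point of $\{p,-p\}$. Points of that segment can be approximated by points of $Y$, so the restriction of $f$ to $Y$ has constant slope $1$. It is not convex, because $f(0)=\|p\|>0$ while $f(x)=f(-x)\to0$ as $x\to p$. This parallels the characterization of completeness by Ekeland's principle [9].

**Lower semicontinuous functions.** Continuity cannot simply be replaced by lower semicontinuity [2, Remark 2.13(i)]. Our proof shows exactly how much continuity is needed.

**Corollary 4.** *Let $f:X\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and bounded below, and set $s_f(x)=+\infty$ when $f(x)=+\infty$. Suppose that $C_r$ is convex for every $r>0$. Then $f$ is convex if and only if its restriction to each segment contained in one of the sets $C_r$ is continuous.*

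*Proof.* A finite lower semicontinuous convex function on a compact interval is continuous, which gives necessity.

For sufficiency, it is enough to prove (1) when $f(x)$ and $f(y)$ are finite. Lemma 3 is then applied only at points where $f$ is finite. Continuity was used three times in Sections 2 and 3. Lemma 2 used it only on a segment contained in $C_r$. The other two uses were the closedness of $S(u)$ in Lemma 3 and the final limit $k\to\infty$, and both need only lower semicontinuity. So the same proof applies. ∎
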